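\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\oI}{\overline{I}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
{\bf INTEGRAL CLOSURE OF IDEALS IN EXCELLENT RINGS}\\[1mm]
{\bf (A short proof of the Delfino--Swanson theorem)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The theorem of Brian\c{c}on and Skoda \cite{BS} and its descendants
compare the integral closures of the powers of an ideal with the powers
themselves. Delfino and Swanson \cite{DS} made such a comparison for the
ideals $I+m^n$ of a local ring $(R,m)$, asking how fast their integral
closures approach that of $I$.

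Recall that the {\it integral closure} $\ol K$ of an ideal $K$ consists
of the roots of the polynomials $X^q+a_1X^{q-1}+\cdots+a_q$ with
$a_i\in K^i$. We give a short proof of the following:

\bigskip
\noindent{\bf The main theorem.}
For any two ideals $I$ and $J$ of an excellent ring $R$ there is a
positive integer $c$ such that
$$
\ol{I+J^n}\subseteq \oI+J^{\floor{n/c}}\quad\mbox{for all } n\ge 0.
$$
\medskip

The theorem of \cite{DS} is the case where $R$ is local and $J=m$.
The case $I=0$ goes back to Rees \cite{Rees61}.

The proof in \cite{DS} reduces to principal ideals in complete normal
local domains. It then bounds the degrees of the equations of integral
dependence, by means of the Cohen Structure Theorem, Galois theory and
computations in power series rings. Generic elements, symbolic powers
and a separate argument in mixed characteristic finish the proof.
Rond \cite[\S 7]{Rond} used Izumi's theorem to generalize one step,
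a linear approximation statement for equations of fixed degree, and to
make it effective. We know of no other proof of the whole theorem.

Our proof needs none of these tools. It rests on one observation:
if $u$ is a nonzerodivisor and $N$ is large, then the ideal
$K=(u)+J^N$ satisfies $K^{q+1}:u=K^q$ for {\it all} $q$. (In Samuel's
language, $u$ is a superficial element of $K$, in the strongest sense.)
Thus $u$ can be cancelled from integral dependence over powers of $K$,
and the degrees of the equations no longer matter. A single graded ring
then replaces the chain of reductions: in it, $\oI$ is contracted from
a power of a radical principal ideal.

This ring is not new. It is built from the valuations of Rees
\cite{Rees56}, and the radical property is due to Itoh
\cite[p.~392]{Itoh}; see also \cite{KRR}, and \cite{LJT} for the
analytic setting. Three ideas come from Delfino and Swanson: passing to
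an extended Rees ring and returning through degree zero, applying Rees'
theorem modulo a radical ideal, and inducting on the exponent of a
principal ideal with the help of the Artin--Rees Lemma
\cite[Propositions 2.2, 3.1, 3.10]{DS}.

We prove all that we need from these sources. Apart from the
Artin--Rees Lemma and the primary decomposition of principal ideals in
normal Noetherian rings, we quote only the following basic property of
excellent rings \cite[7.8.3]{EGA}:

\begin{itemize}
\item[(F)] If $B$ is a reduced finitely generated algebra over an
excellent ring, then the integral closure of $B$ in its total ring of
fractions is a finite $B$-module.
\end{itemize}

Section 2 constructs the graded ring, and Section 3 completes the proof.
Section 4 is a supplement: it shows that the same argument gives the
exact rate of growth of the best exponent in the local case.

\section{Some reductions}

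In this section we prepare the passage from $I$ to a power of a radical
principal ideal. Powers of an ideal with exponent at most $0$ are the
unit ideal, and $t$ is an indeterminate.

First, {\it we may assume that $R$ is reduced and that $I\ne R$.}
The case $I=R$ is trivial. An equation of integral dependence which holds
modulo $\sqrt 0$ holds in $R$ after it is raised to a power. So integral
closures of ideals contain $\sqrt0$ and may be computed modulo $\sqrt0$,
and each side of the inclusion in the main theorem is the preimage of the
corresponding ideal of $R/\sqrt 0$.

Next we recall a standard test for integral dependence.

\begin{lemma}\label{lemma:test}
Let $K$ be an ideal of a Noetherian ring $A$, and let $B=A[Kt,t^{-1}]$.
For $x\in A$ and $j\ge0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $x\in\ol{K^j}$;
\item[(ii)] $xt^j$ is integral over $B$;
\item[(iii)] there is an integer $d$ such that $x^p\in K^{jp-d}$ for all
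$p\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B=\bigoplus_{n\in\mathbb Z}K^nt^n$. An equation of degree $q$
for (i), multiplied by $t^{jq}$, is an equation for (ii). Conversely,
the coefficient of $t^{jq}$ in an equation of degree $q$ for (ii) is an
equation for (i). Condition (iii) says that $B[xt^j]\subseteq t^dB$ for
some $d$. As $B$ is Noetherian and $A[t,t^{-1}]$ is the increasing union
of the modules $t^dB$, this means that $B[xt^j]$ is a finite $B$-module,
which is (ii).
\end{proof}

\begin{prop}[Rees, Itoh]\label{prop:ring}
Let $I$ be a proper ideal of a reduced excellent ring $R$. There are an
integer $k\ge1$ and ideals $F_j$ of $R$, with $F_j=R$ for $j\le0$ and
$F_k=\oI$, such that
$$
S=\bigoplus_{j\in\mathbb Z}F_jt^j
$$
is a finitely generated $R$-subalgebra of $R[t,t^{-1}]$ in which
$u=t^{-1}$ generates a radical ideal.
\end{prop}

\begin{proof}
By (F), the normalization $B'$ of $R[It,t^{-1}]$ is a finite product of
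normal Noetherian domains. Let $P_1,\dots,P_l$ be the primes of $B'$
minimal over the nonzerodivisor $u$. Each $B'_{P_i}$ is a discrete
valuation ring; write $v_i(x)\in\mathbb N\cup\{\infty\}$ for the order
of the image of $x$ in it, and set $r_i=v_i(u)$. As $u^nB'$ has no
embedded primes, Lemma~\ref{lemma:test} gives, for $x\in R$ and $n\ge0$,
$$
x\in\ol{I^n}\iff x\in u^nB'\iff v_i(x)\ge nr_i\mbox{ for all }i.
$$
Let $k$ be the least common multiple of the positive integers $r_i$,
and set
$$
\nu(x)=\min_i\frac{k}{r_i}\,v_i(x)\in\mathbb N\cup\{\infty\},
\qquad F_j=\{x\in R:\nu(x)\ge j\}.
$$
The $F_j$ are ideals with $F_iF_j\subseteq F_{i+j}$, so $S$ is a ring.
Moreover,
\begin{equation}\label{eq:nu}
\nu(x^p)=p\,\nu(x)\ \ (p\ge1),\qquad F_{kn}=\ol{I^n}\ \ (n\ge0).
\end{equation}

The ideal $uS=\bigoplus F_{j+1}t^j$ is homogeneous. If $xt^j$ is in $S$
but not in $uS$, then $\nu(x)=j$, so $\nu(x^p)=jp$ and
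$(xt^j)^p\notin uS$ for all $p\ge1$. Hence $uS$ is radical.

Finally, $S$ contains $C=R[It^k,t^{-1}]$. If $j\ge0$ and $x\in F_j$,
then $x^k\in\ol{I^j}$ by (\ref{eq:nu}), so $(xt^j)^k=x^k(t^k)^j$ is
integral over $C$ by Lemma~\ref{lemma:test}. Thus $S$ is integral over
$C$. It lies in the total ring of fractions of $C$, so by (F) it is a
finite $C$-module.
\end{proof}

\section{Proof of the main theorem}

We begin with the case $I=0$, with its usual proof.

\begin{prop}[Rees]\label{prop:rees}
Let $A$ be a reduced finitely generated algebra over an excellent ring,
and $J$ an ideal of $A$. There is an integer $b\ge0$ such that
$\ol{J^{n+b}}\subseteq J^n$ for all $n\ge0$.
\end{prop}

\begin{proof}
Let $B=A[Jt,t^{-1}]$. By (F), the integral closure of $B$ in
$A[t,t^{-1}]$ is a finite $B$-module, so it lies in $t^bB$ for some
$b\ge0$. If $x\in\ol{J^{n+b}}$, then $xt^{n+b}\in t^bB$ by
Lemma~\ref{lemma:test}, that is, $x\in J^n$.
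\end{proof}

In the next two statements $S$ is a Noetherian ring, $J$ is an ideal of
$S$, $u\in S$ is a nonzerodivisor, and
$$
K_n=uS+J^n .
$$
By the Artin--Rees Lemma we may fix $e\ge1$ such that
$J^{n+e}\cap uS\subseteq uJ^n$ for all $n\ge0$. Equivalently,
\begin{equation}\label{eq:e}
J^{n+e}:u\subseteq J^n\quad\mbox{for all }n\ge0 .
\end{equation}
Here is the observation announced in the introduction:

\begin{lemma}\label{lemma:cancel}
Let $K=K_N$ with $N\ge e$, and let $j\ge0$. If $y\in S$ and
$uy\in\ol{K^{j+1}}$, then $y\in\ol{K^j}$.
\end{lemma}

\begin{proof}
For $q\ge0$ we have $K^{q+1}=uK^q+J^{Nq+N}$, so by (\ref{eq:e})
$$
K^{q+1}:u\;=\;K^q+(J^{Nq+N}:u)\;\subseteq\;K^q+J^{Nq}\;=\;K^q .
$$
The inclusion $K^{q+1}:u\subseteq K^q$ is trivial for $q<0$.
By Lemma~\ref{lemma:test} there is a $d$ such that
$u^py^p\in K^{(j+1)p-d}$ for all $p\ge0$. Cancelling the $p$ factors $u$
one at a time gives $y^p\in K^{jp-d}$ for all $p\ge 0$. By
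Lemma~\ref{lemma:test} again, $y\in\ol{K^j}$.
\end{proof}

\begin{prop}\label{prop:power}
Suppose that $b\ge0$ is an integer such that
\begin{equation}\label{eq:b}
\ol{K_{n+b}}\subseteq K_n\quad\mbox{for all }n\ge0 .
\end{equation}
Then $\ol{(K_{n+kb})^k}\subseteq (K_n)^k$ for all $k\ge0$ and all
$n\ge e$.
\end{prop}

\begin{proof}
Fix $n\ge e$ and induct on $k$, the case $k=0$ being trivial. Let
$k\ge1$, set $N=n+(k-1)b$, and take $x\in\ol{(K_{N+b})^k}$. As
$(K_{N+b})^k\subseteq K_{kN+b}$, by (\ref{eq:b}) we may write
$$
x=uy+z,\qquad y\in S,\quad z\in J^{kN}.
$$
Both $x$ and $z$ lie in the ideal $\ol{(K_N)^k}$, hence so does $uy$.
By Lemma~\ref{lemma:cancel} and the induction hypothesis,
$y\in\ol{(K_N)^{k-1}}\subseteq(K_n)^{k-1}$. Therefore
$x\in u(K_n)^{k-1}+J^{kN}\subseteq(K_n)^k$.
\end{proof}

It remains to read this inclusion in degree zero.

\begin{theorem}[The Main Theorem]\label{theorem:main}
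For any two ideals $I$ and $J$ of an excellent ring $R$ there is a
positive integer $c$ such that
$\ol{I+J^n}\subseteq \oI+J^{\floor{n/c}}$ for all $n\ge0$.
\end{theorem}

\begin{proof}
We may assume that $R$ is reduced and $I\neq R$. Take $k$, $S$ and $u$
from Proposition~\ref{prop:ring}. Set $K_n=uS+J^nS$, and choose $e\ge1$
as in (\ref{eq:e}) for the ideal $JS$. Proposition~\ref{prop:rees},
applied to the reduced ring $S/uS$, gives a $b$ satisfying (\ref{eq:b}).
As $I\subseteq F_k\subseteq u^kS$, we have
$I+J^{k(n+kb)}\subseteq(K_{n+kb})^k$. So for $n\ge e$,
Proposition~\ref{prop:power} shows that $\ol{I+J^{k(n+kb)}}$ lies in the
homogeneous ideal
$$
(K_n)^k=\sum_{j=0}^k u^jJ^{(k-j)n}S .
$$
Taking the part of degree zero, and using $F_k=\oI$, we obtain
\begin{equation}
\ol{I+J^{k(n+kb)}}\;\subseteq\;\sum_{j=0}^kF_jJ^{(k-j)n}
\;\subseteq\;\oI+J^n\qquad(n\ge e).\tag{$\star$}
\end{equation}
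Now $c=k(e+kb)$ works. Indeed, given $n\ge0$, let $q=\floor{n/c}$.
If $q=0$ there is nothing to prove. Otherwise $n\ge cq\ge k(eq+kb)$, and
$(\star)$ gives
$\ol{I+J^n}\subseteq\oI+J^{eq}\subseteq\oI+J^q$.
\end{proof}

\section{Explicit bounds}

For powers of a radical principal ideal, Proposition~\ref{prop:power}
can be used in $R$ itself. We do so for the first example of \cite{DS}.

\begin{example}
Let $L$ be a field whose characteristic does not divide $a\ge2$, and let
$R=L[[X,Y,Z]]/(X^a+Y^a+Z^a)$, with maximal ideal $m=(x,y,z)$. Take $S=R$,
$J=m$ and $u=x$. The initial form of $x$ is a nonzerodivisor in the
associated graded ring of $R$, so (\ref{eq:e}) holds with $e=1$. The
associated graded ring $L[Y,Z]/(Y^a+Z^a)$ of $R/xR$ is reduced, so the
powers of $m/xR$ are integrally closed and (\ref{eq:b}) holds with $b=0$.
Thus all the ideals $(xR+m^n)^k$ are integrally closed, and for $k\ge1$
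$$
\ol{x^kR+m^n}\subseteq x^kR+m^{\floor{n/k}} .
$$
So $c=k$ works for $I=x^kR$. For $k\geq 2$ the constant found in
\cite[Example 4.1]{DS} is a multiple of $ka^3(a-1)^3$. A related
statement on integrally closed powers in normal graded rings is
\cite[Lemma 5.1]{OWY}.
\end{example}

In general, the middle term of $(\star)$ determines the best exponent up
to a bounded error.

\begin{prop}\label{prop:slope}
Let $(R,m)$ be an excellent local ring and $I$ an ideal with
$\dim R/I>0$. Let $f(n)$ be the largest integer such that
$\ol{I+m^n}\subseteq\oI+m^{f(n)}$. Set $H=\bigcup_s(\oI:m^s)$ and
$$
\lambda=\sup\{p/q:\ p\ge0,\ q\ge1,\ x^q\in\ol{I^p}
\mbox{ for some }x\in R\setminus H\}.
$$
Then $\lambda$ is rational, $0\le\lambda<1$, and $f(n)-(1-\lambda)n$ is
bounded.
\end{prop}

\begin{proof}
As $\dim R/I>0$, the ideal $H$ is proper, and $f(n)\le n$ by Nakayama's
Lemma. Neither $f$ nor $\lambda$ changes modulo $\sqrt0$, so we may
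assume that $R$ is reduced and use the notation of the proofs of
Proposition~\ref{prop:ring} and Theorem~\ref{theorem:main}, with $J=m$.
Let $h$ be the largest value of $\nu$ outside $H$. Then $h<k$ because
$F_k\subseteq H$, and $\lambda=h/k$ by (\ref{eq:nu}).

Consider the terms $F_jm^{(k-j)n}$ in $(\star)$. Those with $j\le h$ lie
in $m^{(k-h)n}$. Those with $h<j<k$ lie in $Hm^n$, hence in $\oI$ for
large $n$. The last one is $\oI$. Therefore
$$
f(k(n+kb))\ge(k-h)n\quad\mbox{for all large }n.
$$

For the opposite bound choose $x\notin H$ with $\nu(x)=h$, and let
$A=R/\oI$. By the Artin--Rees Lemma there is an $a$ such that
$xA\cap m^{s+a}A\subseteq xm^{s+1}A$ for all $s\ge0$. Let $s=(k-h)n$.
For $y\in m^s$ we have
$$
(xy)^k\in\ol{I^h}\,(m^{kn})^{k-h}\subseteq\ol{(I+m^{kn})^k},
$$
so $xm^s\subseteq\ol{I+m^{kn}}$. If $f(kn)\ge s+a$, it follows that
$xm^sA\subseteq xm^{s+1}A$. Then $xm^sA=0$ by Nakayama's Lemma, contrary
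to $x\notin H$. Hence
$$
f(kn)<(k-h)n+a\quad\mbox{for all }n.
$$
As $f$ is nondecreasing, the two bounds prove the proposition.
\end{proof}

\end{document}
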